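\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor-intro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark-intro}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ab}{\mathbb A}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\LCS}{\mathcal L_{\scriptscriptstyle\mathsf{CS}}}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\uf}{\mathfrak u}
\newcommand{\tf}{\mathfrak t}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
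\newcommand{\Us}{\mathsf U}
\newcommand{\Ts}{\mathsf T}
\newcommand{\fr}{\mathbf s}
\newcommand{\wrd}{\mathbf w}
\newcommand{\ov}{\overline}
\newcommand{\IC}{\scriptscriptstyle IC_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{Complex Chern--Simons bundles on wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Freixas i Montplet and Wentworth realized the complex Chern--Simons bundle as an intersection bundle with holomorphic connection, over the relative moduli space of irreducible flat $\SL_r$-bundles on compact Riemann surfaces. We extend their main theorem to meromorphic connections with arbitrary singularities: regular or irregular, ramified or not, with any formal monodromy. The genus is arbitrary, the structure group is any connected reductive group with a chosen representation, and no irreducibility is assumed.

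The resulting line bundle is crystalline for all admissible deformations of the curve and of the irregular types. Its curvature is the wild Atiyah--Bott--Goldman form, and it carries a canonical complex metric. The proof identifies it with the Chern--Simons line of a smooth connection built from Stokes data alone. As an application, we obtain isomonodromic tau functions in every genus and for every formal type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chern--Simons bundle prequantizes the moduli space of flat connections on a closed oriented surface \cite{RSW,Freed}. Eriksson, Freixas i Montplet and Wentworth \cite{EFW} gave it a complex geometric meaning in families. Their Theorem A concerns the relative moduli space of irreducible flat $\SL_r$-bundles on a family of compact Riemann surfaces of genus $g\geq 3$. It equips the dual of the intersection bundle $IC_2$ of the universal bundle with a holomorphic connection. This connection is functorial and crystalline, has the Atiyah--Bott--Goldman form as curvature, and admits a complex metric. Their proofs also cover genus two, except in rank two.

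The aim of this article is to prove the same theorem for connections with arbitrary poles. The character variety is then replaced by a space of Stokes data, and the coefficients of the irregular types become deformation parameters, alongside the moduli of the curve \cite{JMU,Boalch-fission}. In \cite{EFW} the complex metric is obtained by continuation from the unitary locus, through a simply connected moduli space. Spaces of Stokes data need not be simply connected, and unitary connections have trivial Stokes factors, so a different argument is required.

Let $G$ be a connected complex reductive group, with a homomorphism $G\to\SL_r$. A \emph{wild Riemann surface} is a compact Riemann surface with $n\geq0$ marked points. Each marked point carries a local coordinate $z$, an irregular type $Q$, which is a polynomial in a root of $z^{-1}$, and a constant $\Theta\in\gf$ accounting for ramification. We consider meromorphic connections equipped, at each marked point, with a formal fundamental solution
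\[
 \widehat F(z)\,z^{\Theta}z^{\Lambda}e^{Q}.
\]
The exponent $\Lambda$ is free to vary, and may be resonant or non-semisimple. For an admissible family $X\to S$, the Stokes data of such connections form a local system of analytic stacks $\Mf(X/S)\to S$, which are analytic spaces if $n\geq1$. It carries a universal vector bundle $E$ of rank $r$. Section \ref{sec:moduli} contains the definitions.

\begin{mainthm}\label{thm:A}
Let $X\to S$ be an admissible family of wild Riemann surfaces over a complex manifold, of any genus $g\geq0$ and with any number $n\geq0$ of marked points. The line bundle $\LCS(X/S)=IC_2(E)^{-1}$ has a canonical holomorphic connection on the whole of $\Mf(X/S)$, singular points included, with the following properties.
\begin{description}
\item[Functoriality] It is compatible with base changes $S'\to S$ and with isomorphisms of families.
\item[Crystalline] Let $S$ be simply connected and $0\in S$, and let $p_0\colon\Mf(X/S)\to\Mf(X_0)$ be the isomonodromic retraction.\footnote{If $(g,n)=(1,0)$, we assume that $X\to S$ has a section, so that $p_0$ exists as a morphism of stacks.} There is a unique horizontal isomorphism
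\[
 \LCS(X/S)\simeq p_0^*\LCS(X_0)
\]
which is the identity over $0$.
\item[Curvature] The first Chern form of $\LCS(X_0)$ is $\omega/4\pi^2$, where $\omega$ is the wild Atiyah--Bott--Goldman form \eqref{eq:omega}.
\item[Complex metric] For conjugate wild Riemann surfaces $X_0$ and $\ov X_0$, there is a canonical horizontal trivialization of
\[
 \LCS(X_0)\otimes\LCS(\ov X_0)
\]
on $\Mf(X_0)=\Mf(\ov X_0)$. It is preserved by the crystalline isomorphisms. Along the unitary locus the two factors are complex conjugate, and the trivialization is a Hermitian metric.
\end{description}
\end{mainthm}

For $n=0$ and $G=\SL_r$, the connection restricts to that of \cite{EFW} on the irreducible locus. Even this case gives new information.

\begin{cor-intro}
Theorem A of \cite{EFW} holds for all $g\geq2$ and all $r$, including $g=r=2$. On the representation space, the connection, the crystalline isomorphism and the complex metric are defined across the reducible locus.
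\end{cor-intro}

On the coarse moduli space, by contrast, the connection extends holomorphically over no singular point (Proposition \ref{prop:coarse}). This bears on a question raised in \cite[\S8.1]{EFW}.

\subsection{Intersection connections with poles}
The intersection connection of \cite{EFW} is defined by a transgression integral over the fibers. We observe that a formal solution singles out a class of smooth reference connections for which this integral still converges, whatever the order of the poles. The resulting connection is defined in terms of the holomorphic bundle $E$, which depends transcendentally on $Q$. Its properties follow from a topological description, stated precisely in Theorem \ref{thm:comparison}.

\begin{mainthm}\label{thm:B}
For a family of Stokes data parametrized by a manifold, $\LCS$ is horizontally isomorphic, locally over $S$, to the classical Chern--Simons line bundle of a smooth connection $\Bb$ on the closed surface. The connection $\Bb$ is built from the Stokes data and the coordinate discs. It involves neither the coefficients of $Q$ nor the complex structure outside the discs.
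\end{mainthm}

\subsection{Applications}
Let $\kappa$ be a line bundle on $X$ with no cohomology on the fibers. If $X=\Pb^1\times S$, we take $\kappa=\Ocal(-1)$. In that case, at a marked point $p$, let $x$ be a local coordinate on $\Pb^1$ independent of the parameters, and let $d'$ be the differential in all the parameters at fixed $x$. Decompose the polar model \eqref{eq:M} accordingly, as $M=M_x\,dx+M'$. Where $E$ is trivial, regard $\widehat F$ as a matrix and put
\begin{equation}\label{eq:varpi}
 \varpi=\sum_p\res_p\tr\Big(M_x\,\widehat F^{-1}d'\widehat F+\frac12M_xM'\Big)dx .
\end{equation}

\begin{mainthm}\label{thm:C}
Let $n\geq1$ and let $S$ be simply connected. There is a natural holomorphic section $\tau$ of $p_0^*\LCS(X_0)^{-1}$ on $\Mf(X_0)\times S$, which vanishes exactly where $E\otimes\kappa$ has cohomology. If $X=\Pb^1\times S$, then away from the zeros of $\tau$,
\[
 \nabla\tau=\varpi\,\tau,\qquad d\varpi=\frac{i}{2\pi}\,p_0^*\omega .
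\]
\end{mainthm}

For generic unramified singularities and the standard coordinates, $\varpi$ is the form of Its--Lisovyy--Prokhorov \cite{ILP}. At fixed monodromy, $\tau$ is then the tau function of Jimbo--Miwa--Ueno \cite{JMU}.

\begin{remark-intro}
As in \cite{EFW}, we only treat the levels that come from representations of $G$. The formal solutions cannot be dropped from the moduli problem, since the connection depends on them (Proposition \ref{prop:moment}).
\end{remark-intro}

\subsection{Relation to earlier work}
At the level of two-forms, the theory is due to Boalch \cite{Boalch-symplectic,Boalch-fission} and Boalch--Yamakawa \cite{BY}, building on Alekseev--Malkin--Meinrenken \cite{AMM}. From \cite{Boalch-symplectic} we borrow the use of smooth connections with prescribed expansions at the poles, and the idea of removing the dependence on $Q$ by a gauge transformation. The auxiliary marked point of \S\ref{subsec:singular} is the device behind Jeffrey's extended moduli spaces \cite{Jeffrey}.

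In genus zero, the link between tau functions and determinants is found in Malgrange \cite{Malgrange-iso} and Palmer \cite{Palmer}; resonant irregular singularities were considered by Bertola--Mo \cite{BM}. The dependence on the monodromy was studied by Bertola \cite{Bertola} and in \cite{ILP}, and its symplectic meaning was conjectured by Its--Prokhorov \cite{IP}. The results closest to ours are those of Bertola--Korotkin \cite{BK} for Fuchsian systems on $\Pb^1$, and of Del Monte--Desiraju--Gavrylenko \cite{DDG} for Fuchsian systems on tori. Without poles, Hu \cite{Hu} has recently constructed and used a holomorphic determinant connection for arbitrary families of flat bundles on a fixed curve, parametrized by a manifold. To our knowledge, Theorems \ref{thm:A} and \ref{thm:B} are new for irregular singularities in positive genus, and the complex metric in the presence of poles is new in every genus.

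\subsection{Notation and conventions}
Traces on $\gf$ are taken in the given representation. A \emph{frame} is a section of a principal $G$-bundle, or a unimodular frame of an $\SL_r$-bundle. A connection with matrix $A$ in a frame $e$ has matrix $k^{-1}Ak+k^{-1}dk$ in the frame $ek$.

The letters $\Ab,\Bb$ denote $\mathcal C^\infty$ connections on the total space of a family. Such a connection is \emph{compatible} if its $(0,1)$ part is the Dolbeault operator. The first Chern form is $i/2\pi$ times the curvature.

On a singular analytic space, holomorphic connections take values in K\"ahler differentials. A line bundle with connection on a stack is one on each analytic space mapping to it, compatibly with pullback.

\section{Chern--Simons lines and intersection bundles}\label{sec:CS}

This section concerns connections without poles. We recall the transgression formulas, and we compare $IC_2$ with the classical Chern--Simons line.

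\subsection{Transgression}
Put $\cs(A)=\tr(A\wedge dA+\frac23A^3)$. Let $\Ab_0$ and $\Ab_1=\Ab_0+\theta$ be connections with matrices $A_0,A_1$ in some frame, and let $F_0$ be the curvature of $\Ab_0$. The transgression form is
\begin{equation}\label{eq:T}
\begin{split}
 \Ts(\Ab_0,\Ab_1)&=\tr\big(2\theta\wedge F_0+\theta\wedge d_{\Ab_0}\theta+\tfrac23\theta^3\big)\\
 &=\cs(A_1)-\cs(A_0)+d\tr(A_0\wedge A_1).
\end{split}
\end{equation}
It does not depend on the frame, and it satisfies
\begin{equation}\label{eq:triangle}
 \Ts(\Ab_0,\Ab_1)+\Ts(\Ab_1,\Ab_2)-\Ts(\Ab_0,\Ab_2)=d\tr\big((\Ab_1-\Ab_0)\wedge(\Ab_2-\Ab_1)\big).
\end{equation}

\begin{remark}\label{rmk:horizontal}
On a family of surfaces, suppose that $\theta$ vanishes on the fibers, and that $\Ab_0$ is flat along the fibers wherever $\theta\neq0$. Then every term of $\Ts(\Ab_0,\Ab_1)$ contains two differentials from the base. Hence its fiber integral is zero.
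\end{remark}

Let $X\to T$ be a family of compact Riemann surfaces over a complex manifold, and $E$ a holomorphic $\SL_r$-bundle on $X$. By \cite[\S\S5.1--5.2]{EFW}, a compatible connection $\Ab$ on $E$ induces a compatible connection $\Ab^{\IC}$ on $IC_2(E)$, whose formation commutes with base change. A Chern connection induces the Chern connection of the intersection metric, and in general
\begin{equation}\label{eq:IT}
 \Ab_1^{\IC}-\Ab_0^{\IC}=\frac1{4\pi i}\int_{X/T}\Ts(\Ab_0,\Ab_1).
\end{equation}

\begin{remark}\label{rmk:rigidity}
We shall repeatedly construct a horizontal isomorphism between two line bundles with connection on $T$, using auxiliary choices. Suppose that the construction commutes with base change, that the choices may depend smoothly on the base point, and that any two choices are joined by a smooth path. Then the isomorphism is independent of the choices. Indeed, we can perform the construction over $T\times\Cb$, with choices depending on the real part of the new variable (or over $T\times[0,1]$ for real bases). A horizontal isomorphism between pullbacks from $T$ is constant in that variable.
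\end{remark}

\subsection{Chern--Simons lines}
Let $Y\to B$ be a smooth bundle of closed oriented surfaces over a real manifold, and $\Ab$ a connection on a smooth $\SL_r$-bundle over $Y$. We recall the line bundle with connection $\CS(\Ab)$ on $B$; see \cite{RSW} and \cite[\S2]{Freed}.

As $\SL_r(\Cb)$ is $2$-connected, frames along whole fibers exist locally on $B$, and they are locally unique up to homotopy. A frame $\fr$, in which $\Ab$ has matrix $A$, gives a generator $[\fr]$ with
\[
 \nabla[\fr]=-\frac1{4\pi i}\Big(\int_{Y/B}\cs(A)\Big)[\fr].
\]
A homotopy is a frame over $Y\times[0,1]$. The same formula, integrated along $[0,1]$, prescribes the ratio of the generators at its two ends. This ratio is independent of the homotopy, since $\frac1{24\pi^2}\tr(k^{-1}dk)^3$ has integral periods on $\SL_r(\Cb)$. The following properties result from the definition.
\begin{itemize}
\item[(CS1)] $\CS(\Ab)$ commutes with base change and isomorphisms. Reversing the orientation of the fibers replaces it by its dual. Its first Chern form is $-\frac1{8\pi^2}\int_{Y/B}\tr F^2$.
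\item[(CS2)] If $\Ab$ is an $\SU_r$-connection, then $\CS(\Ab)$ has a parallel Hermitian metric, for which unitary frames give unit vectors.
\item[(CS3)] For two connections on the same bundle, the rule
\[
 [\fr]\longmapsto\exp\Big(-\frac1{4\pi i}\int_{Y/B}\tr(A_0\wedge A_1)\Big)[\fr]
\]
defines an isomorphism of line bundles $\iota\colon\CS(\Ab_0)\to\CS(\Ab_1)$, with
\[
 \iota^*\nabla=\nabla-\frac1{4\pi i}\int_{Y/B}\Ts(\Ab_0,\Ab_1).
\]
\end{itemize}
In (CS3) the last formula follows from \eqref{eq:T}, and independence of $\fr$ then follows from Remark \ref{rmk:rigidity}.

\subsection{Comparison with $IC_2$}
For unitary connections the next statement is essentially known; compare \cite{RSW,DJ}. We need the isomorphism to be canonical, so we give a proof.

\begin{proposition}\label{prop:smooth}
Let $\Ab$ be a compatible connection on a holomorphic $\SL_r$-bundle $E$ over $X\to T$. There is a canonical horizontal isomorphism
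\[
 (IC_2(E),\Ab^{\IC})^{-1}\simeq\CS(\Ab),
\]
which commutes with base change. It is an isometry if $\Ab$ is a Chern connection.
\end{proposition}

\begin{proof}
First let $\Ab$ be the Chern connection of a metric of determinant one. Locally on $T$, choose a K\"ahler metric on $X$, and write $\lambda$ for the determinant of the cohomology. We use three known facts.
\begin{itemize}
\item There is a functorial isomorphism $IC_2(E)^{-1}\simeq\lambda(E)\otimes\lambda(\Ocal^r)^{-1}$. It matches the obvious trivializations for $E=\Ocal^r$, and it is an isometry for the intersection and Quillen metrics \cite{Deligne}, \cite[\S3.6, \S10.1]{EFW}.
\item With the Chern connection of the Quillen metric, $\lambda(E)$ is the Bismut--Freed determinant bundle $\Det(\Ab)$ \cite[Theorems 1.15 and 3.14]{BGS}.
\item $\Det(\Ab)$ is a unitary line bundle with connection, defined for all smooth unitary connections and compatible with smooth base change. Its first Chern form is the degree two part of the fiber integral of $\mathrm{Td}\cdot\mathrm{ch}(\Ab)$ \cite{BF}.
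\end{itemize}
By the last fact, $N(\Ab)=\Det(\Ab)\otimes\Det(d)^{-1}\otimes\CS(\Ab)^{-1}$ is flat for every $\SU_r$-connection. Here $d$ is the trivial connection of rank $r$.

Choose a unitary frame, in which $\Ab$ has matrix $A$. The flat line bundle $N(d+tA)$ on $T\times[0,1]$ is canonically trivial at $t=0$. Parallel transport to $t=1$ gives a horizontal unit section of $N(\Ab)$, which is the required isomorphism. It is independent of the frame by Remark \ref{rmk:rigidity}.

Over a point of $T$, the path $d+tA$ consists of Chern connections in the holomorphic family $\ov\partial+tA^{0,1}$, $t\in\Cb$. The parallel transport can thus be computed from the intersection metric. So the isomorphism is independent of the K\"ahler metric, and it commutes with base change.

For general $\Ab$, choose a metric and compose with $\iota$. The result is horizontal by \eqref{eq:IT} and (CS3). It is independent of the metric by Remark \ref{rmk:rigidity}.
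\end{proof}

\section{Intersection connections with poles}\label{sec:poles}

Let $X\to T$ be a family of compact Riemann surfaces over a complex manifold. Let $D$ be a finite union of disjoint sections $p$, each defined by a relative coordinate $z$. Let $P$ be a holomorphic $G$-bundle on $X$, with associated vector bundle $E$, and let $\nabla$ be a relative meromorphic connection on $P$ with poles on $D$. We attach to these data, and to suitable formal data along $D$, a connection on $IC_2(E)$.

\subsection{Construction}
A form near $p$, or on a sector at $p$, is \emph{negligible} if its coefficients and all their derivatives are $O(|z|^N)$ for every $N$, locally uniformly on $T$. A \emph{formal frame} is a smooth frame $e$ near $p$ such that $e^{-1}\ov\partial e$ is negligible, taken up to negligible modifications. By Borel's lemma, this amounts to a holomorphic frame $\widehat F$ on the formal neighborhood of $p$.

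A \emph{polar model} at $p$ is a pair $(e,M)$. Here $e$ is a formal frame and $M$ is a $\gf$-valued meromorphic $1$-form on a neighborhood of $p$ in the total space, with poles on $p$. We require that the matrix of $\nabla$ in $e$ be the restriction of $-M$ to the fibers, up to a negligible form.

Fix a polar model at each marked point. A pair $(\Ab_0,\Ab)$ is \emph{adapted} if:
\begin{itemize}
\item $\Ab_0$ is a compatible connection on $X$, whose matrix in each $e$ is negligible;
\item $\Ab$ is a compatible extension of $\nabla$ on $X\setminus D$, whose matrix in each $e$ is $-M$ up to a negligible form.
\end{itemize}

\begin{proposition}\label{prop:definition}
Adapted pairs exist. The formula
\begin{equation}\label{eq:definition}
 \nabla^{\IC}=\Ab_0^{\IC}+\frac1{4\pi i}\int_{X/T}\Ts(\Ab_0,\Ab)
\end{equation}
defines a compatible connection on $IC_2(E)$, which is independent of the adapted pair and commutes with base change. A marked point with $M=0$ can be omitted. If $D$ is empty, this is the intersection connection of \cite[\S7.1]{EFW}.
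\end{proposition}

\begin{proof}
Near $p$, take the matrices $A_0=e^{-1}\ov\partial e$ and $A=-M+A_0+b\,dz$, where the negligible function $b$ is determined by $\nabla$. A partition of unity then gives an adapted pair.

The form $\theta=\Ab-\Ab_0$ has type $(1,0)$, so $\Ts(\Ab_0,\Ab)$ has types $(3,0)$ and $(2,1)$. Only the second component contributes to the fiber integral. It equals
\[
 \tr(2\theta\wedge F_0^{1,1}+\theta\wedge\ov\partial\theta).
\]
This is negligible, since $F_0$ and $\ov\partial\theta$ are negligible and $\theta$ has a pole of finite order. Hence the integral converges to a smooth $(1,0)$-form.

Now change $\Ab_0$ or $\Ab$, and apply \eqref{eq:triangle} to the three connections involved. One of their differences is negligible, so the $2$-form on the right of \eqref{eq:triangle} is smooth on $X$. It has type $(2,0)$, so its fiber integral is zero. Independence of $\Ab_0$ now follows from \eqref{eq:IT}, and independence of $\Ab$ from Remark \ref{rmk:horizontal}.

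Adapted pairs pull back to adapted pairs. If $M=0$ at $p$, then $\Ab$ is smooth across $p$. If $D$ is empty, we may take $\Ab_0=\Ab$. The remaining claims follow.
\end{proof}

\subsection{Change of formal frame}
Let $\alpha$ be a smooth $(2,0)$-form on $X\setminus D$, meromorphic near $D$ up to a negligible form. Modulo forms of degree two in the base, write $\alpha=dz\wedge\psi$, where $\psi$ is a combination of $1$-forms from $T$. Put $\res_p\alpha=\res_{z=0}\psi\,dz$. Stokes' theorem on the fibers gives
\begin{equation}\label{eq:stokes}
 \int_{X/T}d\alpha=-2\pi i\sum_p\res_p\alpha .
\end{equation}

\begin{proposition}\label{prop:moment}
Let $k\colon T\to G$ be holomorphic. Replacing $(e,M)$ by $(ek,k^{-1}Mk)$ at $p$ adds $\tr(\res_p(M)\,dk\,k^{-1})$ to $\nabla^{\IC}$, where the residue is taken on the fibers.
\end{proposition}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ near $p$. Adding $\phi=-\chi\,dk\,k^{-1}$ to the matrices of $\Ab_0$ and $\Ab$ in the frame $e$ gives a pair $(\Ab_0',\Ab')$ adapted to the new model. By \eqref{eq:T},
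\[
 \Ts(\Ab_0,\Ab_0')+\Ts(\Ab_0',\Ab')-\Ts(\Ab_0,\Ab)=\Ts(\Ab,\Ab')+2\,d\tr\big((A_0-A)\wedge\phi\big).
\]
We conclude by \eqref{eq:IT}, Remark \ref{rmk:horizontal} and \eqref{eq:stokes}.
\end{proof}

\section{Moduli spaces of Stokes data}\label{sec:moduli}

We review the Betti description of meromorphic connections, following \cite{Boalch-fission,BY}, and we construct the universal bundle with its polar models. We keep track of a logarithm of the formal monodromy, as in \cite{Boalch-symplectic}.

\subsection{Wild Riemann surfaces}
Fix a Cartan subalgebra $\tf\subset\gf$.

\begin{definition}
A family of wild Riemann surfaces over a complex manifold $S$ is a family $X\to S$ of compact connected Riemann surfaces with $n\geq0$ disjoint sections. At each section we are given a relative coordinate $z$, a constant $\Theta\in\gf$, and a finite sum
\[
 Q=\sum_{a\in\mathbb Q_{>0}}Q_az^{-a},\qquad Q_a\colon S\to\tf\ \text{ holomorphic},
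\]
such that $Q(ze^{2\pi i})=\Ad(\sigma^{-1})Q(z)$ for $\sigma=e^{2\pi i\Theta}$. The family is admissible if the pole order of $\alpha(Q)$ is constant on $S$, for every root $\alpha$.
\end{definition}

All families are assumed admissible from now on. Multivalued objects near a marked point live on the universal cover of the punctured disc, with angular coordinate $\vartheta=\arg z\in\mathbb R$. By admissibility, the centralizer $\hf$ of the coefficients $Q_a$ is constant on $S$. It is normalized by $\sigma$, and we write $\hf^\sigma$ for the fixed subalgebra.

Consider a single wild Riemann surface. A direction $\vartheta$ is \emph{singular} if, for some root $\alpha$, the leading term of $\alpha(Q)$ is real and negative along it. Number the singular directions as
\[
 \cdots<\vartheta_0\leq0<\vartheta_1<\dots<\vartheta_N\leq2\pi<\cdots,\qquad\vartheta_{j+N}=\vartheta_j+2\pi .
\]
The roots for which $\vartheta_j$ is singular span the Lie algebra $\uf_j$ of a unipotent group $\Us_j$, the Stokes group. It is normalized by $\hf$. Thus $\hf\oplus\uf_j$ preserves a flag in $\Cb^r$ on whose graded pieces $\uf_j$ acts by zero, and
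\begin{equation}\label{eq:nil}
 \tr(x_1\cdots x_m)=0\quad\text{if all }x_l\in\hf\oplus\uf_j\text{ and some }x_l\in\uf_j .
\end{equation}

\subsection{Framed Stokes local systems}\label{subsec:stokes}

\begin{definition}
A framed Stokes local system is a $G$-local system on $X\setminus D$ with the following data at each marked point: an element $\Lambda\in\hf^\sigma$, and horizontal frames $\Phi_j$, $j\in\mathbb Z$, on the universal cover of the punctured disc, such that
\[
 \Phi_{j-1}=\Phi_jS_j,\quad S_j\in\Us_j,\qquad
 \Phi_{j+N}(ze^{2\pi i})=\Phi_j(z)h,\quad h=\sigma e^{2\pi i\Lambda}.
\]
If there is no singular direction, then $N=0$ and there is a single frame $\Phi_0$.
\end{definition}

Choose a base point, a frame there, and a standard system of paths cutting the surface into a polygon, oriented like the surface. If a frame is given at each end of a path, we attach to the path the element $x\in G$ such that the final frame is the parallel transport of the initial one, multiplied by $x$. At a marked point we use the frame $\Phi_0$. The moduli stack $\Mf(X)$ is then $[R/G]$, where $R$ is the analytic space of tuples $(A_k,B_k,C_p,\Lambda_p,S_{p,j})$ defined by the equation
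\begin{equation}\label{eq:word}
 \wrd:=\prod_{k=1}^gA_kB_kA_k^{-1}B_k^{-1}\ \prod_pC_p^{-1}h_pS_{p,N_p}\cdots S_{p,1}C_p=1 .
\end{equation}
If $n\geq1$, then $\Mf(X)$ is the subspace of $R$ where one chosen $C_p$ equals $1$.

For $G$-valued functions, set
\[
 \{x,y\}=\tfrac12\tr(x^{-1}dx\wedge dy\,y^{-1}),\qquad
 \{x_1,\dots,x_m\}=\sum_{l=2}^m\{x_1\cdots x_{l-1},x_l\}.
\]
Write $\{\wrd\}$ for the second expression applied to the letters of the word \eqref{eq:word}. The \emph{wild Atiyah--Bott--Goldman form} is
\begin{equation}\label{eq:omega}
 \omega=\{\wrd\}+\sum_p\frac12\int_0^1\tr\big(e^{-tZ_p}\,d(e^{tZ_p})\wedge dZ_p\big)\,dt,\qquad Z_p=2\pi i\Lambda_p,
\end{equation}
where $d$ is the differential on $R$. Up to an overall sign convention, $\{\wrd\}$ is the quasi-Hamiltonian two-form of \cite{AMM,Boalch-fission,BY}, and the other terms are the exponential corrections of \cite{AMM}. For $n=0$ it is the Atiyah--Bott--Goldman form.

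In a family, these moduli stacks form a local system, by Boalch's argument \cite[\S10]{Boalch-fission}, which we recall. Given $s_0\in S$, choose small disjoint compact intervals $I_j$ around the singular directions of $Q_{s_0}$, with $I_{j+N}=I_j+2\pi$. Let $S^\circ$ be a small ball around $s_0$. For $s\in S^\circ$ and a root $\alpha$ of $\Us_j$, the leading term of $\alpha(Q_s)$ has negative real part on $I_j$. The roots of $\Us_j$ are partitioned among the singular directions of $Q_s$ in $I_j$. The ordered product of the corresponding Stokes groups maps isomorphically onto $\Us_j$, as a variety. Retaining only the frames between the intervals $I_j$ therefore gives a chart
\[
 \Mf(X/S)_{\mid S^\circ}=[R/G]\times S^\circ .
\]

\begin{remark}
By the irregular Riemann--Hilbert correspondence, every meromorphic $G$-connection arises in this way, up to meromorphic gauge equivalence; see \cite{BV,Boalch-fission,BY}. For a given formal monodromy $h$, one may take $\sigma$ and $e^{2\pi i\Lambda}$ to be its semisimple and unipotent parts. Our proofs do not use this fact.
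\end{remark}

\subsection{The universal bundle}\label{subsec:universal}
We use Malgrange's $\mathcal C^\infty$ construction \cite{Malgrange}. Consider a family parametrized by a complex manifold $T$, within a chart, and still write $X\to T$ for the base change. The local systems define a holomorphic $G$-bundle with relative connection $\nabla$ on $X\setminus D$.

For $1\leq j\leq N$, choose a smooth map $y_j\colon I_j\times T\to\Us_j$, equal to $1$ near the left end of $I_j$ and to $S_j^{-1}$ near the right end. Define a smooth frame $\Phi$ by $\Phi=\Phi_{j-1}y_j$ over $I_j$, by $\Phi=\Phi_j$ between $I_j$ and $I_{j+1}$, and by the rule $\Phi(ze^{2\pi i})=\Phi(z)h$. Put
\[
 \beta=y_j^{-1}(d_\vartheta+\ov\partial_T)y_j\ \text{ over }I_j,\qquad\beta=0\ \text{ between the intervals},
\]
and extend by $\beta(\vartheta+2\pi)=\Ad(h^{-1})\beta(\vartheta)$. Then $\beta$ is $\uf_j$-valued over $I_j$. Its restriction to the fibers is the matrix of $\nabla$ in $\Phi$, and its $(0,1)$ part is $\Phi^{-1}\ov\partial\Phi$.

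The function $\Psi=z^\Theta z^\Lambda e^Q$ also satisfies $\Psi(ze^{2\pi i})=\Psi(z)h$. Hence the frame
\[
 e=\Phi\Psi^{-1}
\]
is single valued, and it extends the bundle smoothly across $p$. The form $\Ad(\Psi)\beta$ is negligible, because $e^{\alpha(Q)}$ decays exponentially over $I_j$ for the roots $\alpha$ of $\Us_j$. So the Dolbeault operator extends smoothly across $p$, and it is integrable by continuity. We obtain a holomorphic bundle $P$ on $X$. The connection $\nabla$ is meromorphic on $P$, with polar model $(e,M)$, where
\begin{equation}\label{eq:M}
 M=\Theta\frac{dz}z+\Ad(z^\Theta)\Big(dQ+\Lambda\frac{dz}z\Big).
\end{equation}
Here $d$ is the differential on the total space.

Changing $y_j$ multiplies $\Phi$ by a $\Us_j$-valued function over $I_j$, so it modifies $e$ negligibly. Passing to a smaller chart amounts to a special choice of the $y_j$. Thus $P$ and its polar models are canonical.

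On the disc, the construction only involves the point of $S$ and the parameters $(\Lambda,S_1,\dots,S_N)$, which range over a manifold. By pullback and gluing, it makes sense over any analytic space $T$. This defines the universal bundles $P$ and $E$, and hence the line bundle $\LCS(X/S)=IC_2(E)^{-1}$.

\section{The complex Chern--Simons line bundle}\label{sec:main}

We now prove Theorems \ref{thm:A} and \ref{thm:B}. Until \S\ref{subsec:singular}, the setting is that of \S\ref{subsec:universal}, with $T$ a manifold. We give $\LCS$ the dual of the connection \eqref{eq:definition} attached to the models \eqref{eq:M}.

\subsection{A topological model}\label{subsec:model}
Choose $\varepsilon>0$ such that the discs $|z|\leq3\varepsilon$ are embedded and disjoint. Choose a smooth function $\rho$, equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$. Put $\rho_k=\rho(2^k|z|/\varepsilon)$ for $0\leq k\leq3$, so that $\rho_{k+1}=1$ on the support of $\rho_k$. For $\nu\in[0,1]$, set
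\[
 w=\nu(1-\rho_0)\log|z|+i\vartheta,\qquad u=\Phi e^{-w\Lambda}.
\]
The frame $u$ is multivalued, with constant monodromy $\sigma$. Traces computed in such a frame are single valued.

Let $\Ab_\nu$ be the connection on the punctured disc whose matrix in $u$ is
\[
 \Ad(e^{w\Lambda})\beta-\Lambda\,dw .
\]
It is a compatible extension of $\nabla$, because $\Lambda$ is holomorphic. For $|z|\geq2\varepsilon$ it does not depend on $\nu$. By a partition of unity, extend it to a compatible extension of $\nabla$ on $X\setminus D$, independent of $\nu$ outside the discs. Being a compatible extension means that the matrix in a horizontal frame, holomorphic in $T$, is a combination of $(1,0)$-forms from $T$. This condition does not involve the complex structure of the fibers.

Let $\Bb_\nu$ be equal to $\Ab_\nu$ outside the discs. On the discs, let its matrix in $u$ be
\begin{equation}\label{eq:B}
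 \rho_1\Ad(e^{w\Lambda})\beta+\big((1-\rho_3)\Theta-\rho_2\Lambda\big)dw .
\end{equation}
Near $p$, the connection $\Bb_\nu$ is trivial in the single valued frame $ue^{-w\Theta}$. We use this frame to extend the bundle across $p$. Thus $\Bb_\nu$ is a smooth connection on the closed surface, and it does not involve $Q$. We put $\Bb=\Bb_0$.

The matrix \eqref{eq:B} has zero Chern--Simons form. Indeed, on the support of $\rho_1$ its second term lies in $\hf$, so the first term can be discarded by \eqref{eq:nil}. Moreover $\cs(f\,dw)=0$ for every $\gf$-valued function $f$. Hence
\begin{equation}\label{eq:nocurv}
 \tr F_{\Bb_\nu}^2=0\quad\text{on the discs.}
\end{equation}
This remains true when $\nu$ is treated as an additional coordinate on the base.

All the choices made here and in \S\ref{subsec:universal} may depend smoothly on the point of $T$, and any two are joined by a smooth path.

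\subsection{The comparison isomorphism}

\begin{theorem}\label{thm:comparison}
The above choices, together with a connection $\Ab_0$ as in Section \ref{sec:poles}, determine a horizontal isomorphism
\[
 \LCS\simeq\CS(\Bb),
\]
which commutes with base change.
\end{theorem}

\begin{proof}
\emph{Step 1: from $\Bb_0$ to $\Bb_1$.} Regard the $\Bb_\nu$ as a single connection over $T\times[0,1]$. It is independent of $\nu$ outside the discs. By \eqref{eq:nocurv}, the curvature of its Chern--Simons line is therefore pulled back from $T$. Parallel transport in $\nu$ gives a horizontal isomorphism $\CS(\Bb_0)\simeq\CS(\Bb_1)$.

\smallskip
\emph{Step 2: transport of $\Bb_1$ to $P$.} Let $\nu=1$ and $|z|\leq\varepsilon$, so that $w=\log z$. Put
\[
 v=ue^{-Q}=ez^\Theta,\qquad\beta'=\Ad(e^Qz^\Lambda)\beta,\qquad\zeta=dz/z .
\]
The form $\beta'$ is negligible, and $\uf_j$-valued over $I_j$. In the frame $v$, the connection $\Ab:=\Ab_{\nu=1}$ has matrix
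\[
 A=\beta'-dQ-\Lambda\zeta .
\]
Its matrix in $e$ is thus $-M$ up to a negligible form. From now on $\Ab_0$ denotes the smooth reference connection of the statement, so $(\Ab_0,\Ab)$ is adapted. The matrix $A_0$ of $\Ab_0$ in $v$ is $\Theta\zeta$ up to a negligible form.

The frames $ue^{-\rho_2Q}$ and $v$ both have monodromy $\sigma$. Consider the bundle map sending the first to the second. It is the identity for $|z|\geq\varepsilon/2$, and near $p$ it sends $uz^{-\Theta}$ to $e$. Therefore it identifies $\Bb_1$ with a smooth connection $\Bb'$ on $P$. The latter equals $\Ab$ for $|z|\geq\varepsilon$. Since $Q$ takes values in the center of $\hf$, the matrix of $\Bb'$ in $v$ is
\[
 B=\rho_1\beta'-d(\rho_2Q)-\rho_2\Lambda\zeta+(1-\rho_3)\Theta\zeta .
\]

\smallskip
\emph{Step 3: the two transgression integrals differ by an exact form.} The form $\Ts(\Ab_0,\Ab)-\Ts(\Ab_0,\Bb')$ is supported in the discs $|z|\leq\varepsilon$. There, by \eqref{eq:T}, it equals
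\[
 \cs(A)-\cs(B)+d\alpha,\qquad\alpha=\tr\big(A_0\wedge(A-B)\big).
\]
By \eqref{eq:nil}, $\beta'$ contributes to neither Chern--Simons form. Where $\rho_3\neq1$, the matrix $B$ is a multiple of $\zeta$. Hence
\[
 \cs(A)=\tr(dQ\wedge d\Lambda)\wedge\zeta,\qquad
 \cs(B)=\tr\big(d(\rho_2Q)\wedge d(\rho_2\Lambda)\big)\wedge\zeta .
\]
Each of these is a finite sum of terms $z^{-a}\mu_a$, with $a>0$ and $\mu_a$ invariant under rotations of $z$. As the forms are single valued, only integers $a$ occur. Their fiber integrals over any annulus centered at $p$ therefore vanish.

The form $\alpha$ vanishes near $|z|=\varepsilon$. Near $p$ it equals $-\zeta\wedge\tr(\Theta\,dQ)$ up to a negligible form. This last expression is again a sum of terms $z^{-a}\mu_a$ as above. So its fiber integrals over small centered circles and annuli vanish. It follows that $\varphi=\sum_p\int_{|z|\leq\varepsilon}\alpha$ is a smooth function on $T$. Applying Stokes' theorem on $\delta\leq|z|\leq\varepsilon$ and letting $\delta\to0$, we obtain
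\begin{equation}\label{eq:exact}
 \int_{X/T}\Ts(\Ab_0,\Ab)=\int_{X/T}\Ts(\Ab_0,\Bb')+d\varphi .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By Proposition \ref{prop:smooth} and \eqref{eq:definition}, $\LCS$ is the line bundle $\CS(\Ab_0)$ with its connection modified by $-\frac1{4\pi i}\int_{X/T}\Ts(\Ab_0,\Ab)$. By (CS3) and \eqref{eq:exact}, the map
\[
 e^{-\varphi/4\pi i}\,\iota\colon\LCS\longrightarrow\CS(\Bb')=\CS(\Bb_1)
\]
is horizontal. We compose it with the isomorphism of Step 1.
\end{proof}

\subsection{Curvature}\label{subsec:curvature}
Over a small ball $S^\circ$, choose a $\mathcal C^\infty$ trivialization of $X\to S$ which preserves the coordinates $z$ on the discs. Take $\varepsilon$ and $\rho$ constant. Take $y_j=\exp(-\chi_j(\vartheta)\log S_j)$, where $\chi_j$ rises from $0$ to $1$ just before $\vartheta_j$. We call these choices \emph{standard}. On the discs, $\Bb$ then depends only on the coordinates $(\Lambda,S_j)$ of the chart.

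\begin{proposition}\label{prop:curvature}
In a chart, the first Chern form of $\LCS$ is the pullback of $\omega/4\pi^2$ by a local lift $T\to R$. In particular, the connection on $\LCS$ is holomorphic.
\end{proposition}

\begin{proof}
We compute with $\CS(\Bb)$, for standard choices. Let $\Sigma$ be the complement of the discs $|z|<2\varepsilon$. By \eqref{eq:nocurv}, only $\Sigma$ contributes.

Since $\SL_r$ is simply connected, locally on $T$ there is a frame $\fr$ on $\Sigma$ which equals $ue^{-i\vartheta\Theta}$ near the boundary and the chosen frame at the base point. Near the boundary, the matrix of $\Bb$ in $\fr$ has no component along $T$. By (CS3) and Remark \ref{rmk:horizontal}, we may discard that component on all of $\Sigma$. What remains is a family $A$ of flat connections on $\Sigma$. By (CS1), the first Chern form is $\omega'/4\pi^2$, where
\[
 \omega'(\partial_1,\partial_2)=\int_\Sigma\tr(\partial_1A\wedge\partial_2A).
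\]
We evaluate $\omega'$ by the polygon method of \cite{AMM}.

For a path $\gamma(t)$ in $\SL_r$ depending on $T$, put $\xi=d_T\gamma\,\gamma^{-1}$ and
\[
 W(\gamma)=\frac12\int\tr(\xi\wedge\partial_t\xi)\,dt .
\]
Suppose that $A=\gamma^{-1}d\gamma$ on a polygon $\Pi$. Then $\partial_1A=\Ad(\gamma^{-1})\,d(\xi(\partial_1))$, and Stokes' theorem gives
\begin{equation}\label{eq:polygon}
 \int_\Pi\tr(\partial_1A\wedge\partial_2A)=W(\gamma_{\mid\partial\Pi})(\partial_1,\partial_2).
\end{equation}
Let $\gamma,\gamma'$ run from $1$ to $x,x'$, and let $\gamma*\gamma'$ be $\gamma$ followed by $x\gamma'$. On the second piece $\xi=d_Tx\,x^{-1}+\Ad(x)\xi'$, so
\begin{equation}\label{eq:concat}
 W(\gamma*\gamma')=W(\gamma)+W(\gamma')+\{x,x'\}.
\end{equation}
In particular, reversing a path and translating it to start at $1$ changes the sign of $W$.

Cut $\Sigma$ into a polygon along the chosen paths. The circle around $p$, traversed counterclockwise, gives the path
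\[
 y(\vartheta)e^{-i\vartheta\Lambda}e^{-i\vartheta\Theta},\qquad y=\Phi_0^{-1}\Phi,\quad0\leq\vartheta\leq2\pi .
\]
We claim that $W$ takes the same value on this path as on the concatenation $y*e^{-i\vartheta\Lambda}*e^{-i\vartheta\Theta}$. The factor containing $\Theta$ is independent of $T$, so it does not affect $\xi$. For the other two, apply \eqref{eq:polygon} to $y(\vartheta)e^{-i\vartheta'\Lambda}$ on the triangle $0\leq\vartheta'\leq\vartheta\leq2\pi$. The matrix of the connection lies in $\uf_j\,d\vartheta+\hf\,d\vartheta'$, so the left side vanishes by \eqref{eq:nil}. This proves the claim.

The boundary of the polygon traverses the circle clockwise. By the claim, we may replace this part of the boundary by the concatenation of $e^{2\pi it\Theta}$, of $e^{2\pi it\Lambda}$, and of paths in $\Us_N,\dots,\Us_1$ ending at $S_N,\dots,S_1$. Among these, only the second path has non-zero $W$, and its value is the integral in \eqref{eq:omega}.

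Each other edge of the polygon occurs twice, with opposite orientations, so the values of $W$ on those edges cancel. The remaining terms in \eqref{eq:concat} add up to $\{\wrd\}$. Thus $\omega'=\omega$.

Finally, a compatible connection whose curvature has type $(2,0)$ is holomorphic.
\end{proof}

\subsection{Extension to singular points}\label{subsec:singular}
Locally on $S$, add a marked point $q$, with a coordinate and with $Q=\Theta=0$. Let $\Mf_q$ be the open part of the enlarged relative moduli space on which $\exp$ is \'etale at $2\pi i\Lambda_q$. Normalize $C_q=1$. Equation \eqref{eq:word} then expresses $e^{2\pi i\Lambda_q}$ in terms of the other variables, which are unconstrained. Hence $\Mf_q$ is a manifold, and $\LCS$ has a holomorphic connection on it.

Let $T$ be any analytic space mapping to $\Mf(X/S)$. Locally on $T$, a frame of the local system at $q$ gives a map $T\to\Mf_q$ with $\Lambda_q=0$. This map pulls back the universal bundle to the universal bundle. We define the connection over $T$ by pullback.

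To see that this is independent of choices, let $q'$ be a second point, disjoint from $q$, with its own coordinate and frame. Then $T$ maps to the similarly defined manifold $\Mf_{q,q'}$. The map factors through each of the submanifolds $\{\Lambda_{q'}=0\}$ and $\{\Lambda_q=0\}$. By Proposition \ref{prop:definition}, the connection on these submanifolds is pulled back from $\Mf_q$ and from $\Mf_{q'}$, respectively. So the two connections over $T$ agree. Any two choices can be compared with a third one, disjoint from both.

We have thus defined a holomorphic connection on $\LCS(X/S)$ over the whole stack. By Proposition \ref{prop:definition}, it agrees with the previous one when $T$ is a manifold, and it is functorial. Restricting Proposition \ref{prop:curvature} from $\Mf_q$ to $\Lambda_q=0$ gives the curvature statement of Theorem \ref{thm:A}.

\subsection{The crystalline property}\label{subsec:crystalline}
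Over a small ball $S^\circ$ we have $\Mf_q=R_q\times S^\circ$, where $R_q$ is a manifold containing $R$. Make standard choices, and take the extension of $\Bb$ outside the discs to be independent of the point of $S^\circ$. Then $\Bb$ is pulled back from $R_q$. By Theorem \ref{thm:comparison}, so is $\LCS$ with its connection. Restricting to $R$, we obtain the required isomorphism over $S^\circ$.

A horizontal automorphism of a line bundle on $T\times S^\circ$ is a unit with zero differential. It is therefore determined by its restriction to any one slice $T\times\{s\}$. This proves uniqueness, and shows that the local isomorphisms descend from $R$ to the stack. It also shows that the horizontal isomorphisms $\LCS(X/S)\simeq p_0^*\LCS(X_0)$ form a locally constant sheaf on $S$. If $S$ is simply connected, the identity over $0$ extends uniquely to a global section.

\subsection{Complex metrics}
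The conjugate of a wild Riemann surface is the Riemann surface $\ov X$, with the data $(\ov z,-\Theta,\ov Q)$ at each marked point. Here conjugation on $\tf$ fixes the cocharacters. It commutes with $\Ad(\sigma)$ on the center of $\hf$, since $\sigma$ preserves the cocharacter lattice of the corresponding torus. So these data again define a wild Riemann surface.

Since $\alpha(\ov Q)=\ov{\alpha(Q)}$, the singular rays and the Stokes groups are unchanged. Keeping the local system and the frames $\Phi_j$, and replacing $\Lambda$ by $-\Lambda$, gives a holomorphic identification $\Mf(X_0)=\Mf(\ov X_0)$.

Let $T$ be a manifold mapping to $\Mf(X_0)$. At $\nu=0$, conjugation changes the signs of $w$, $\Lambda$ and $\Theta$ simultaneously. It thus leaves $u$ and \eqref{eq:B} unchanged. So the same connection $\Bb$ serves for $X_0$ and for $\ov X_0$, and only the orientation differs. Theorem \ref{thm:comparison} and (CS1) give a horizontal, hence holomorphic, isomorphism
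\begin{equation}\label{eq:metric}
 \LCS(X_0)\otimes\LCS(\ov X_0)\simeq\CS(\Bb)\otimes\CS(\Bb)^{-1}\simeq\Ocal_T .
\end{equation}
By Remark \ref{rmk:rigidity}, it is independent of all choices.

A marked point with $Q=\Theta=\Lambda=0$ does not affect \eqref{eq:metric}, because on its disc $\Bb_\nu=\Ab_\nu$ is independent of $\nu$ and $\alpha=0$. The argument of \S\ref{subsec:singular} therefore extends \eqref{eq:metric} to the whole stack. This is the complex metric.

In the situation of \S\ref{subsec:crystalline}, a single $\Bb$ can be used for $X_s$ and $\ov X_s$, for all $s\in S^\circ$. Hence \eqref{eq:metric} is preserved by the crystalline isomorphisms of $X\to S$ and $\ov X\to\ov S$.

Finally, let $K\subset G$ be a maximal compact subgroup, with Lie algebra $\mathfrak k$. After conjugating the representation, we may assume that $K$ maps into $\SU_r$. When $i\Theta_p\in\mathfrak k$ for all $p$, the \emph{unitary locus} of $R$ is defined by
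\[
 A_k,B_k,C_p\in K,\qquad i\Lambda_p\in\mathfrak k,\qquad S_{p,j}=1 .
\]
At such a point, with standard choices, $\Bb$ is a $K$-connection on the fiber. So $\CS(\Bb)$ has a Hermitian metric, by (CS2). Along a smooth path in the unitary locus, the base component of $\Bb$ outside the discs can be taken to be unitary too, by Remark \ref{rmk:horizontal}. The metric is therefore parallel.

This metric identifies $\ov{\CS(\Bb)}$ with $\CS(\Bb)^{-1}$, and hence $\ov{\LCS(X_0)}$ with $\LCS(\ov X_0)$. Under this identification, \eqref{eq:metric} is the metric itself. For $n=0$ it is the intersection metric, by Proposition \ref{prop:smooth}. The proof of Theorem \ref{thm:A} is complete. \qed

\section{Applications}

We first treat tau functions, and then return to connections without poles.

\subsection{Tau functions}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \cite[\S\S3.5--3.6]{EFW}, there are functorial isomorphisms
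\[
 IC_2(E)\otimes\langle\kappa,\kappa\rangle^{\binom r2}\simeq IC_2(E\otimes\kappa)\simeq\lambda(E\otimes\kappa)^{-1}\otimes\lambda(\Ocal)^{r-1}\otimes\lambda(\kappa^r).
\]
Dividing by the same isomorphisms for $E=\Ocal^r$ gives $IC_2(E)\simeq\lambda(E\otimes\kappa)^{-1}\otimes\lambda(\kappa)^r$. The last factor is canonically trivial. Since $E\otimes\kappa$ has Euler characteristic zero on the fibers, $\lambda(E\otimes\kappa)^{-1}$ has a canonical determinant section. It vanishes exactly where the cohomology is non-zero. We let $\tau$ be the image of this section under the crystalline isomorphism.

Now let $X=\Pb^1\times S$. By \S\ref{subsec:singular}, it is enough to work over a manifold $T$. Where $\tau\neq0$, the bundle $E$ has a holomorphic frame $\fr$, locally on $T$. Let $d$ be the trivial connection in this frame. By base change from a point, $\tau$ is horizontal for $d^{\IC}$. Let $A_0,A$ be the matrices in $\fr$ of an adapted pair. By \eqref{eq:T}, \eqref{eq:IT} and \eqref{eq:definition},
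\[
 \frac{\nabla\tau}\tau=\frac1{4\pi i}\int_{X/T}\big(\cs(A)+d\tr(A_0\wedge A)\big).
\]
Write $A=-a+\phi$, where $a$ is a meromorphic form along $\Pb^1$ and $\phi$ is a combination of $(1,0)$-forms from $T$. The forms $\cs(A)$ and $d\tr(a\wedge\phi)$ have the same component containing $dx\wedge d\ov x$. So we may replace the integrand by $d\alpha$, where
\[
 \alpha=\tr(a\wedge\phi)+\tr(A_0\wedge A).
\]
At a marked point, put $\eta=\widehat F^{-1}d\widehat F=\eta_xdx+\eta'$. The expansions of $A_0$ and $A$ are $-\Ad(\widehat F)\eta$ and $-\Ad(\widehat F)(\eta+M)$. Hence the part of $\alpha$ containing $dx$ has the expansion
\[
\begin{split}
 dx\wedge\tr\big(-(\eta_x+M_x)(\eta'+M')&+\eta_xM'-M_x\eta'\big)\\
 &=-dx\wedge\tr\big(2M_x\eta'+M_xM'+\eta_x\eta'\big).
\end{split}
\]
The term $\eta_x\eta'$ has no pole. Formula \eqref{eq:stokes} holds just as well for a form with such a formal Laurent expansion, and it gives $\nabla\tau=\varpi\tau$. Finally, $-\frac i{2\pi}d\varpi$ is the first Chern form of $\LCS$, which is $p_0^*\omega/4\pi^2$.
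\end{proof}

\begin{remark}
Suppose that $\Theta=0$ and $z=x-x(p)$. Then $M_x$ and $M'$ are polynomials in $z^{-1}$ without constant term, so $\tr(M_xM')$ has no residue. Thus
\[
 \varpi=\sum_p\res_p\tr\big(a\,d'\widehat F\,\widehat F^{-1}\big),
\]
which is the form introduced in \cite{ILP}.
\end{remark}

\subsection{Connections without poles}
Let $n=0$, $G=\SL_r$ and $g\geq2$. The line bundle $IC_2(E)$ descends to the coarse moduli space, and its connection descends on the irreducible locus \cite[\S6.3, \S8.1]{EFW}. The crystalline isomorphism and the complex metric of Theorem \ref{thm:A} are defined on the stack, so they descend as well. This proves the corollary of the introduction. We end by showing that the stack cannot be replaced by the coarse space.

\begin{proposition}\label{prop:coarse}
Let $\mathbf M$ be the $\SL_r$-character variety of $X_0$, with $g\geq2$. The connection on $\LCS(X_0)$ over $\mathbf M^{\mathrm{ir}}$ does not extend holomorphically to a neighborhood of any singular point of $\mathbf M$.
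\end{proposition}

\begin{proof}
The variety $\mathbf M$ is normal, and $\mathbf M\setminus\mathbf M^{\mathrm{ir}}$ has codimension at least two; see \cite[\S11]{Simpson} and \cite[\S6.2, \S8.1]{EFW}. The tangent sheaf $\mathcal T$ is reflexive. So the inverse of the symplectic form $\omega$ extends to a morphism $\pi\colon\Omega^1_{\mathbf M}\to\mathcal T$.

Suppose that the connection extends near a point $x$. Its curvature then extends $\omega$ to a K\"ahler differential $2$-form. Contraction with this form gives a morphism $c\colon\mathcal T\to\Omega^1_{\mathbf M}$, with $c\pi=\mathrm{id}$ on $\mathbf M^{\mathrm{ir}}$. Hence $c$ maps $\mathcal T$ onto $\mathcal F=\Omega^1_{\mathbf M}/\text{torsion}$.

The image of $c(v)$ in the fiber of $\mathcal F$ at $x$ depends only on the tangent vector $v(x)$. That fiber has dimension at least $\dim\mathbf M$. So there are $\dim\mathbf M$ vector fields which are independent at $x$. By Rossi's theorem \cite{Rossi}, a germ with $m$ independent vector fields has $\Cb^m$ as a direct factor. Therefore $\mathbf M$ is smooth at $x$.
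\end{proof}

\end{document}
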